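\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ts}{ts}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\title[Tangle decompositions of positive braid links]{Essential tangle decompositions and the Conway polynomial of positive braid links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least number of strings in an essential tangle decomposition of a positive braid link can be read from any of its positive braid diagrams. This extends Cromwell's visual primeness theorem from one string to any number of strings, and gives a polynomial time algorithm. Below the braid index, we show that this number is the place where the top coefficients of the Conway polynomial first depart from an explicit universal sequence. The one-string case is Ito's formula for the second coefficient.
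\end{abstract}

\maketitle

\section{Introduction}

A \emph{positive braid link} is the closure of a braid word with no negative letters. Cromwell \cite{Cr} proved that such a link is composite only when its positive braid diagram shows it. Ito \cite{It} gave a shorter proof, and found that the top coefficients of the HOMFLY polynomial record the number $p(K)$ of prime factors. For instance, the Conway polynomial of a positive braid knot of genus $g$ begins with $z^{2g}+(2g-p(K))z^{2g-2}$.

Primeness is the first of a sequence of conditions. Let $K\subset S^3$ be a non-split link. A sphere meeting $K$ transversely in $2k>0$ points is \emph{essential} if its intersection with the exterior of $K$ is incompressible and not boundary parallel. Such a sphere gives an \emph{essential $k$-string tangle decomposition} of $K$; we allow the tangles to have closed components. We put
\begin{itemize}
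\item $\ts(K)=$ the least such $k$, or $\infty$ if there is no essential sphere.
\item $b(K)=$ the braid index of $K$.
\item $\chi(K)=$ the maximal Euler characteristic of a Seifert surface of $K$.
\end{itemize}
Thus $\ts(K)=1$ means that $K$ is composite, and $\ts(K)=2$ means that $K$ is prime and has an essential Conway sphere.

In this paper we extend both Cromwell's theorem and the above formula to any number of strings. We regard a diagram $D\subset S^2$ as a $4$-valent graph.

\begin{definition}
A \emph{core} of $D$ is a non-empty subgraph in which every vertex has degree at least three. A circle $C\subset S^2$ that avoids the crossings and is transverse to $D$ is \emph{firm} if each component of $S^2\setminus C$ contains a core. The \emph{weight} of $C$ is $\frac12|C\cap D|$.
\end{definition}

\begin{theorem}\label{theorem:main}
Let $D$ be a connected closed positive braid diagram of a link $K$. Then $\ts(K)$ is the least weight of a firm circle of $D$, and $\ts(K)=\infty$ if there is no firm circle. When $\ts(K)$ is finite, the vertical sphere over some firm circle of weight $\ts(K)$ is essential.
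\end{theorem}

The diagram need not be reduced or minimal in any sense. Cromwell's theorem is the case of weight one.

\begin{corollary}\label{cor:algorithm}
Let $D$ and $K$ be as above.
\begin{itemize}
\item[(i)] $K$ has an essential tangle decomposition if and only if $D$ has two disjoint cores.
\item[(ii)] $\ts(K)$ can be computed in time polynomial in the number of crossings of $D$.
\end{itemize}
\end{corollary}

Visual primeness is known for several other classes of diagrams: alternating \cite{Me}, positive \cite{Oz}, homogeneous braid \cite{FLO1} and alternative \cite{FLO2}. These results concern one string. Conway spheres in alternating diagrams are studied in \cite{Me,HTT}, and incompressible surfaces in the exteriors of closed $3$-braids in \cite{LP}. We know of no earlier criterion for general positive braids that treats more than one string.

\begin{remark}
Theorem \ref{theorem:main} fails for alternating diagrams and for homogeneous braids. The Borromean rings, the closure of $(\sigma_1\sigma_2^{-1})^3$, have an essential Conway sphere. The graph of this diagram is the octahedron, in which every core uses at least four of the six vertices.
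\end{remark}

Next we turn to polynomials. For a non-split positive braid link $K$ we put $m=-\chi(K)$ and write the Conway and Alexander polynomials as
\[ \nabla_K(z)=\sum_{j\ge0}c_j(K)z^{m+1-2j},\qquad \Delta_K(t)=\sum_{j\geq 0}c_j(K)t^j(1-t)^{m+1-2j}. \]
Here $c_0(K)=\Delta_K(0)=1$.

\begin{theorem}\label{theorem:Conway}
Let $K$ be a non-split positive braid link. Assume that $1\le k<b(K)$ and $k\le \ts(K)$. Then there is an integer $e\ge0$, which is positive if and only if $k=\ts(K)$, such that
\[ \Delta_K(t)\equiv(1-t)(1-et^k) \pmod{t^{k+1}}. \]
Equivalently,
\[ c_j(K)=\frac mj\binom{m-j-1}{j-1}\quad(1\le j<k),\qquad c_k(K)=\frac mk\binom{m-k-1}{k-1}-e. \]
\end{theorem}

The number $e$ counts the firm circles of weight $k$ that are in a certain normal form. For $k=1$, comparison with Ito's formula gives $e=p(K)-1$.

The HOMFLY polynomial determines $\nabla_K$ and the Morton--Franks--Williams lower bound $\mathrm{mfw}(K)$ for $b(K)$. Hence we have the following.

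\begin{corollary}
Let $K$ be a non-split positive braid link and let $1\le k<b(K)$. Then $K$ has no essential tangle decomposition with at most $k$ strings if and only if $\Delta_K(t)\equiv1-t \pmod{t^{k+1}}$. In particular, the HOMFLY polynomial of $K$ determines $\min\{\ts(K),\mathrm{mfw}(K)\}$.
\end{corollary}

\begin{remark}
The range $k<b(K)$ cannot be enlarged. The closure $K$ of $(\sigma_1^2\sigma_2^2)^3$ has $b(K)=3$ and $\Delta_K(t)=(1-t)(1-t^9)$. A firm circle of weight three separates the $\sigma_1$'s from the $\sigma_2$'s, so $\ts(K)=3$.
\end{remark}

The proof regards a circle in the diagram as one more strand of the positive braid, a point of view we take from \cite{GVV}. An essential sphere contains a periodic orbit of the braid; here we adapt an idea of Cooper, Long and Reid \cite{CLR} on closed leaves. A trace formula turns this orbit into a firm circle. For the converse we use the $\Upsilon$ invariant to show that a tangle containing a core is non-trivial, in the spirit of the bounds on braid and bridge index in \cite{FK,Hi}.

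\section{Proof}

\subsection{Cuts of a positive braid diagram}

Let $\beta=\sigma_{i_1}\cdots\sigma_{i_N}$ be a positive word on $n\ge2$ strands in which every generator occurs. We draw its closure $D$ on a cylinder, with the strands running upward in positions $1,\dots,n$ from left to right, and with the top glued to the bottom. At each crossing the strand moving to the right is the over strand. \emph{Gap} $j$ lies between positions $j$ and $j+1$, where $0\le j\le n$.

A \emph{cut} is a circle, transverse to $D$ and avoiding the crossings, that meets each horizontal line once. We record it as a cyclic word in the following letters.
\begin{itemize}
\item[--] $r_j$: move right from gap $j-1$ to gap $j$.
\item[--] $l_j$: move left from gap $j$ to gap $j-1$.
\item[--] $v_j$: pass the height of the next crossing $\sigma_i$, staying in gap $j\ne i$.
\end{itemize}
Each letter $v$ remembers its crossing. The weight of a cut is the number of $r$'s, which equals the number of $l$'s. The only cuts of weight zero are the cuts $\gamma_0$ and $\gamma_n$ that stay in gap $0$ and gap $n$.

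Two cuts are \emph{equivalent} if they are related by the following \emph{moves}, in which $v$ belongs to a crossing $\sigma_i$ and $j\neq i,i+1$:
\begin{equation}\label{eqn:moves}
\begin{gathered}
r_jv_j=v_{j-1}r_j,\qquad v_jl_j=l_jv_{j-1},\qquad r_{i+1}v_{i+1}l_{i+1}=l_iv_{i-1}r_i,\\
r_ir_{i+1}v_{i+1}=v_{i-1}r_ir_{i+1},\qquad v_{i+1}l_{i+1}l_i=l_{i+1}l_iv_{i-1}.
\end{gathered}
\end{equation}
The first two slide the cut along an edge. The other three push it across a crossing. A subword $r_jl_j$ or $l_jr_j$ is a \emph{bigon}.

A cut $\gamma$ lifts to a knot $\Gamma$ that passes over $D$ at each $r$ and under $D$ at each $l$. Then $D\cup\gamma$ is a closed positive braid diagram of $K\cup\Gamma$, the moves are braid relations, and the weight of $\gamma$ is $\lk(\Gamma,K)$.

The knot $\Gamma$ lies on the vertical sphere $P_\gamma$ over $\gamma$. It separates the points where $K$ enters the left side of $P_\gamma$ from the points where $K$ leaves it. We say that the tangle on one side of $P_\gamma$ is a \emph{product} if it is homeomorphic to $(D^2,\text{points})\times[0,1]$, with $\Gamma$ corresponding to $\partial D^2\times\{\frac12\}$.

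A cut is \emph{left-thick} if there is a core on its left, and \emph{left-thin} otherwise. It is \emph{left-tight} if it is made of one piece for each crossing $\sigma_i$, each piece being one of
\[ v_j\ \ (j\ne i),\qquad r_{i+1}v_{i+1},\qquad v_{i+1}l_{i+1}. \]
Turning the diagram over preserves positivity and exchanges left and right. So every definition and statement has a right-hand version.

\begin{lemma}\label{lemma:cuts}\
\begin{itemize}
\item[(i)] If a cut is thick on one side, it remains so after a move or the deletion of a bigon.
\item[(ii)] Every cut can be made left-tight by moves and deletions of bigons that push it to the left.
\item[(iii)] A left-tight cut other than $\gamma_0$ is left-thick.
\item[(iv)] The left tangle of a left-thin cut is a product. If a cut of weight $k$ is thin on both sides, then $b(K)\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A core disjoint from the cut uses no edge that meets the cut. When a move pushes the cut across a crossing, two of the four ends at this crossing belong to such edges, so the core does not use the crossing. Hence none of the operations touches the core.

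(ii) Apply (\ref{eqn:moves}) from left to right and delete bigons $r_jl_j$ as long as possible. This stops, since each step lowers the index of a $v$ or lowers the weight. In the final word, the block between two consecutive $v$'s has the form $l\cdots l\,r\cdots r$. If it contains an $r$, then its last letter is $r_{i+1}$, where $\sigma_i$ is the next crossing, and this letter is not preceded by another $r$. The same holds for the first $l$ and the previous crossing. Since $r_{i+1}v_{i+1}l_{i+1}$ does not occur, the word is left-tight.

(iii) Such a cut $\gamma$ never visits gap $0$. There is a closed edge path $R$ in $D$ that is in position $j$ whenever $\gamma$ is in gap $j$ between two pieces. It goes straight through the crossings of the pieces $r_{i+1}v_{i+1}$ and $v_{i+1}l_{i+1}$, and turns at the other crossings it meets. We call $R$ the \emph{ring} of $\gamma$. It lies on the left of $\gamma$, so there are crossings on the left.

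Starting at a point of $\gamma\cap D$, follow its edge into the left side. We reach the crossing of the piece containing that point without meeting $\gamma$ again. Each piece contains at most one point of $\gamma\cap D$. So at each crossing on the left, at most one of the four ends belongs to an edge that meets $\gamma$. Therefore the crossings and edges lying entirely on the left form a core.

(iv) By (ii) and (iii), a left-thin cut can be pushed to $\gamma_0$, whose left tangle is empty. Reverse this process. A move does not change the tangle or the curve $\Gamma$, up to homeomorphism. Inserting $r_jl_j$ adds a small boundary parallel arc with one end on each side of $\Gamma$. So the tangle stays a product. If both tangles are products, then $K$ is a closed $k$-braid with axis $\Gamma$.
\end{proof}

\begin{lemma}\label{lemma:circle}
If $D$ has a firm circle of weight $k$, it has a firm cut of weight at most $k$.
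\end{lemma}

\begin{proof}
Each vertex of a core has an incoming and an outgoing edge in the core. So every point of a core lies on a bi-infinite upward path in the core, and every core contains a cycle going around the cylinder. Hence a firm circle $C$ separates the two ends of the cylinder.

Put $C$ in general position, and let $W$ be the set of points joined to the left end by a horizontal ray that misses $C$. It is obtained from the left side of $C$ by removing finitely many disks, each bounded by a horizontal chord and an arc of $C$. All strands cross such a chord in the same direction, so $D$ meets the arc at least as often as the chord. A bi-infinite upward path that meets the disk must cross the arc, so the left core misses the disk. Tilting the chords slightly turns $\partial W$ into the required cut.
\end{proof}

\subsection{A trace formula}

To a crossing $\sigma_i$ we assign two matrices with rows and columns indexed by the gaps $0,\dots,n$. In the rows and columns $i-1,i,i+1$ they are
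\[
U_i=\begin{pmatrix} v_{i-1}&0&0\\ 0&0&r_{i+1}v_{i+1}\\ 0&v_{i+1}l_{i+1}&v_{i+1}-l_{i+1}r_{i+1}v_{i+1}\end{pmatrix},
\]
\[
B_i=\begin{pmatrix} v_{i-1}&0&0\\ l_iv_{i-1}&-l_iv_{i-1}r_i&r_{i+1}v_{i+1}\\ 0&0&v_{i+1}\end{pmatrix}.
\]
Elsewhere both are diagonal, with entries $v_j$. Entries are multiplied by concatenation. Let $J$ be the unitriangular matrix whose only non-zero entries off the diagonal are $J_{j,j-1}=-l_j$. Comparing rows and using (\ref{eqn:moves}), one finds $JB_i=U_iJ$. Therefore, in the free abelian group on the equivalence classes of cuts, we may define
\[ Z(D)=\tr(U_{i_1}\cdots U_{i_N})-\gamma_0-\gamma_n=\tr(B_{i_1}\cdots B_{i_N})-\gamma_0-\gamma_n. \]
By the second expression, the definition is symmetric in left and right. We say that a cut \emph{occurs} in $Z(D)$ if its class has non-zero coefficient. Such a cut has positive weight.

\begin{lemma}\label{lemma:occur}
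Assume that $\gamma$ occurs in $Z(D)$.
\begin{itemize}
\item[(i)] Some cut equivalent to $\gamma$ becomes left-thick after deleting bigons (possibly none). The same holds with right-thick.
\item[(ii)] If $\gamma$ is thick on at least one side, then some cut equivalent to $\gamma$ becomes firm after deleting bigons.
\end{itemize}
\end{lemma}

\begin{proof}
Each term of $\tr(U_{i_1}\cdots U_{i_N})$ other than $\gamma_0$ is, up to sign, a left-tight cut different from $\gamma_0$ with some bigons $l_{i+1}r_{i+1}$ inserted. So (i) follows from Lemma \ref{lemma:cuts}(iii) and symmetry. Then (ii) follows from Lemma \ref{lemma:cuts}(i).
\end{proof}

Let $A$ be the braid axis and $M$ the exterior of $K\cup A$. It is the mapping torus of a homeomorphism $f$ of the $n$-holed disk $S$ that represents $\beta$. The suspension of a fixed point of $f$ is a section of $M\to S^1$.

\begin{lemma}\label{lemma:Nielsen}
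If the fixed point class of $x$ has non-zero index, then the suspension of $x$ is isotopic, through sections, to the lift of a cut that occurs in $Z(D)$.
\end{lemma}

\begin{proof}
We use the formula of Fadell and Husseini \cite{FH}, in the form given in \cite{Ji}. Distinct fixed point classes give distinct free homotopy classes of loops in $M$. The sum of these free homotopy classes, weighted by the indices, is the class of the suspended base point minus the trace of the Fox Jacobian of $f_*$, whose terms are read as loops in $M$.

Put the base point on the outer boundary of $S$, in gap $n$. Its suspension is $\gamma_n$. Take as generators the meridians $m_j=l_jr_j$, joined to the base point by $r_{j+1}\cdots r_n$. The relations (\ref{eqn:moves}) give
\[ m_i(r_{i+1}v_{i+1})=(r_{i+1}v_{i+1})m_{i+1},\qquad m_{i+1}(v_{i+1}l_{i+1})=(v_{i+1}l_{i+1})m_i. \]
So $\sigma_i$ acts by $m_i\mapsto m_{i+1}$ and $m_{i+1}\mapsto m_{i+1}m_im_{i+1}^{-1}$. The two non-trivial rows of its Fox Jacobian are $(0,1)$ and $(m_{i+1},\,1-m_{i+1}m_im_{i+1}^{-1})$. Read as paths in $M$, the Jacobian is $U_i$ without row and column $0$. By the chain rule, the weighted sum above is the image of $-Z(D)$. Finally, two freely homotopic sections are isotopic through sections.
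\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}

We use two claims, which are proved in the next two subsections.

Take $f$ in Nielsen--Thurston form. Thus invariant annuli divide $S$ into periodic and pseudo-Anosov pieces of negative Euler characteristic. We attach to the boundary of each pseudo-Anosov piece a collar on which $f$ is periodic. We also allow an interior periodic orbit of a pseudo-Anosov piece to be blown up into disks on which $f$ is periodic. The \emph{periodic part} of $f$ is the union of the periodic pieces, these collars and these disks.

\begin{claim}\label{claim:orbit}
Let $P$ be an essential sphere for $K$. After an isotopy of $P$, there are parallel simple closed curves $c,c'\subset P\cap M$, a representative $f$ as above, and a small disk $E$ in its periodic part, with the following properties.
\begin{itemize}
\item[(a)] For some $q\geq1$, the disks $E,\dots,f^{q-1}(E)$ are disjoint and $f^q|_E$ is the identity.
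\item[(b)] $c\cup c'$ is isotopic in $M$ to the suspension of the orbits of two points $x,x'\in E$.
\end{itemize}
\end{claim}

\begin{claim}\label{claim:nontrivial}
The left tangle of a left-tight cut of positive weight is not trivial.
\end{claim}

Here a tangle is \emph{trivial} if it consists of arcs that are simultaneously boundary parallel.

\begin{lemma}\label{lemma:visible}
Let $P$ be an essential sphere meeting $K$ in $2k$ points. Then $D$ has a firm cut of weight at most $k$ that crosses no component of $K$ disjoint from $P$.
\end{lemma}

\begin{proof}
Take $c,c',f,E,q,x,x'$ from Claim \ref{claim:orbit}. Put $x_i=f^i(x)$ and $x_i'=f^i(x')$ for $0\le i<q$.

Remove from $S$ small open disks around some of these $2q$ points, and let $y$ be one of the remaining points. Then the fixed point class of $y$, for the restriction of $f^q$, has negative index. Indeed, by \cite[Lemma 3.6]{JG}, for a map in standard form this class is a connected fixed subsurface $F$ of index $\chi(F)-p$, where $p$ is the number of prongs of pseudo-Anosov pieces along $\partial F$. An unpunctured blown-up disk has the index $1-p$ of the original fixed point. In our situation $\chi(F)<0$, or $F$ is an annulus with $p\ge1$, or $F$ is a disk with $p\ge2$.

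\medskip
\noindent\underline{\bf Step 1: $q=1$.}

Start with the closure of $\beta^q$ and add the suspensions of the $2q$ points one at a time. By the observation above and Lemma \ref{lemma:Nielsen}, at each stage we obtain a closed braid with a connected positive diagram.

Since $c$ and $c'$ lie on a sphere, $\lk(c,c')=0$. Hence the sum of the linking numbers $\lk(x_i,x_j')$ of the added strands is $q\lk(c,c')=0$. By positivity each of them is zero. For $i\ne j$ we have $\lk(x_i,x_j)=\lk(x_i,x_j')=0$, so the strands $x_0,\dots,x_{q-1}$ do not cross each other in the final diagram.

Thus $c$ is the closure of a $q$-braid whose $q$-th power is trivial. Braid groups are torsion free and $c$ is connected, so $q=1$.

\medskip
\noindent\underline{\bf Step 2: a firm cut.}

By Lemma \ref{lemma:Nielsen}, $c$ is isotopic in $M$ to the lift of a cut $\gamma$ that occurs in $Z(D)$. One of the two disks bounded by $c$ in $P$ meets $K$ in at most $k$ points, so the weight $\lk(c,K)$ of $\gamma$ is at most $k$. A component of $K$ disjoint from $P$ has linking number zero with $c$, so $\gamma$ does not cross it.

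Now apply Lemma \ref{lemma:Nielsen} to $x'$ and the diagram $D\cup\gamma$. We get a cut $\gamma'$ that occurs in $Z(D\cup\gamma)$ and has linking number $\lk(c,c')=0$ with the strand $\gamma$. So $\gamma'$ and all cuts equivalent to it lie on one side of $\gamma$, say the left. By Lemma \ref{lemma:occur}(i), $D\cup\gamma$ has a left-thick cut on the left of $\gamma$. Its left core is a core of $D$, so $\gamma$ is left-thick in $D$. Lemma \ref{lemma:occur}(ii) now gives the required firm cut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Lemmas \ref{lemma:circle} and \ref{lemma:visible}, it suffices to show that $P_\gamma$ is essential when $\gamma$ is a firm cut of least weight $k$.

No cut equivalent to $\gamma$ has a bigon. So by Lemma \ref{lemma:cuts}(ii), $\gamma$ is equivalent to a left-tight cut, and also to a right-tight cut. By Claim \ref{claim:nontrivial}, both of its tangles are non-trivial. In particular $P_\gamma$ is not boundary parallel.

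Assume that $P_\gamma\setminus K$ compresses into one of the two balls, say $V$. A compressing disk splits the tangle into two tangles with fewer strings, at least one of which is non-trivial. Repeating this, we find a ball $V'\subset\operatorname{int}V$ containing a non-trivial tangle with $k'<k$ strings, such that $\partial V'\setminus K$ is incompressible in $V'\setminus K$.

We show that $\partial V'$ is an essential sphere for the link $K\cup\Gamma$. Each hemisphere of $P_\gamma\setminus\Gamma$ meets $K$ in points of one sign. So by linking numbers the punctured hemispheres are incompressible, and a compressing disk for $\partial V'$ outside $V'$ can be replaced by one inside $V$. But the complement of $K$ in $V\setminus\operatorname{int}V'$ is obtained from $(\partial V'\setminus K)\times[0,1]$ by attaching other tangle complements along disks. Hence $\pi_1(\partial V'\setminus K)$ injects into its fundamental group, and there is no such disk. Also $\partial V'$ is not boundary parallel, since the inside is non-trivial and the outside contains $\Gamma$.

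By Lemma \ref{lemma:visible}, $D\cup\gamma$ has a firm cut $\gamma'$ of weight at most $k'$ that does not cross $\gamma$. Say it lies on the left of $\gamma$. The left core of $\gamma'$ and the right core of $\gamma$ show that $\gamma'$ is firm in $D$. This contradicts the minimality of $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algorithm}]
Each connected component of a core is a core, and two disjoint connected subgraphs are separated by a circle. This gives (i).

For (ii), consider a left-tight cut $\gamma\ne\gamma_0$ and a right-tight cut $\gamma'\ne\gamma_n$ whose gaps $a,a'$ satisfy $a\le a'$ between any two consecutive pieces. Inspecting the pieces shows that $\gamma$ can be drawn on the left of $\gamma'$, so $\gamma$ is firm by Lemma \ref{lemma:cuts}(iii). Conversely, by Lemma \ref{lemma:cuts}(i) and (ii), every firm cut gives such a pair, with no increase of weight.

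Hence $\ts(K)$ is the least cost of a closed path going once around a graph with $N$ layers. Each layer consists of the pairs $1\le a\le a'\le n-1$, the edges are the pairs of pieces, and the cost is the number of $r$'s in $\gamma$. Since $n\le N+1$, this is computed in polynomial time.
\end{proof}

\subsection{Proof of Claim \ref{claim:orbit}}

\begin{proof}[Proof of Claim \ref{claim:orbit}]
Isotope $P$ to minimize $|P\cap A|$, and put $Q=P\cap M$. Since the exterior of $K$ is irreducible, a compressing disk for $Q$ would give an isotopy reducing $|P\cap A|$. So $Q$ is an essential planar surface in $M$. The suspensions of the reducing curves of $f$ cut $M$ into Seifert fibered and hyperbolic pieces. Isotope $Q$ to meet these tori minimally. Then $Q$ meets each piece in essential surfaces.

In a Seifert fibered piece, an essential surface is isotopic to a vertical or a horizontal one. In a hyperbolic piece it has negative Euler characteristic, and it is a virtual fiber or geometrically finite (see \cite[Chapter 4]{AFW}).

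Assume that all the surfaces we get are horizontal or virtual fibers. Such surfaces meet every boundary torus of their piece and cut it into $I$-bundles. Hence $Q$ meets every piece and cuts $M$ into $I$-bundles. After filling in the arcs of $K\cup A$, a ball bounded by $P$ becomes an $I$-bundle over a closed surface, which is impossible. So one of the following cases occurs.

\medskip
\noindent\underline{\bf Case 1: a vertical annulus.}

The Seifert fibers are the suspended orbits of a periodic piece. Two nearby regular fibers in the annulus serve as $c$ and $c'$.

\medskip
\noindent\underline{\bf Case 2: a geometrically finite surface $Q_0$ in a hyperbolic piece $M_0$.}

The subgroup $\pi_1(Q_0)$ is undistorted in $\pi_1(M_0)$ \cite[Corollary 1.6]{Hr}. We use Riemannian metrics on the compact manifolds $Q_0$ and $M_0$.

Let $\Lambda\subset\operatorname{int}M_0$ be the suspension of an invariant geodesic lamination of the pseudo-Anosov piece. Let $h:\widetilde M_0\to\R$ be a lift of the fibration to the universal cover. We recall the standard properties of $\Lambda$ (see \cite{CT,CLR}).
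\begin{itemize}
\item[--] Its leaves are $\pi_1$-injective, and its complementary regions have abelian fundamental groups.
\item[--] It is carried by a branched surface such that each leaf of $\widetilde\Lambda$ meets each lifted tie at most once.
\item[--] Each leaf of $\widetilde\Lambda$ is quasi-isometric to the hyperbolic plane, so that $h$ corresponds to a non-zero multiple of a Busemann function, up to bounded error.
\end{itemize}
Make $Q_0$ transverse to the branched surface. Then $\mu=Q_0\cap\Lambda$ is a compact lamination carried by a train track. We show that $\mu$ has a closed leaf that is not null-homotopic.

A null-homotopic closed leaf of $\mu$ is null-homotopic in its leaf of $\Lambda$, so it has trivial holonomy. Hence these leaves form an open subset of $\mu$. If they were all of $\mu$, then the complement of finitely many disjoint disks in $Q_0$ would miss $\Lambda$, and $\pi_1(Q_0)$ would be abelian. So there is a minimal sublamination $\mu_0$ containing none of them. Assume that $\mu_0$ is not a closed leaf.

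No complementary region of $\mu_0$ is a monogon, since the boundary leaf of a monogon would lift to a leaf crossing a tie twice. So after splitting, $\mu_0$ is carried by a train track with no complementary smooth disks or monogons. Its leaves therefore lift to quasi-geodesics in $\widetilde Q_0$ (see \cite[\S1.5]{PH}, \cite[\S3.3]{Mo}). Since $\pi_1(Q_0)$ is undistorted, a lifted leaf is a quasi-geodesic in $\widetilde M_0$, and hence also in the leaf of $\widetilde\Lambda$ that contains it.

Along a geodesic ray in the hyperbolic plane, a Busemann function has asymptotic slope $\pm1$. By the Morse lemma, there is $T>0$ such that an end of a lifted leaf of $\mu_0$, suitably oriented and parametrized by arc length as $y(s)$, satisfies
\begin{equation}\label{eqn:drift}
h(y(s+T))-h(y(s))\ge1.
\end{equation}
Let $O$ be the set of unit vectors tangent to $\mu_0$ whose oriented leaves satisfy (\ref{eqn:drift}) for all $s\in\R$. This set is closed and invariant along leaves. It is non-empty, as we see by taking a limit along the end. By minimality it projects onto $\mu_0$. It cannot contain two opposite vectors. So $O$ is a continuous orientation of $\mu_0$.

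But $Q_0$ is planar. By the Poincar\'e--Bendixson argument, an oriented lamination of a planar surface has no recurrent non-closed leaf. This is a contradiction.

Thus $Q_0$ meets an annulus or M\"obius band leaf of $\Lambda$ transversely in a homotopically non-trivial simple closed curve $c$. Such a leaf corresponds to a prong at a periodic point, or at a boundary circle, of the pseudo-Anosov piece. In the first case we blow up the periodic orbit. In both cases $c$, being two-sided in its leaf, is isotopic to the suspended orbit of the end of that prong, and so to a suspended orbit in the adjacent disk or collar. The framing given by the leaf becomes the framing given by a nearby orbit. By transversality it is also the framing given by $P$. This proves (a) and (b).
\end{proof}

\subsection{Proof of Claim \ref{claim:nontrivial}}

We use the invariant $\Upsilon_K(t)$ of \cite{OSS} and the following facts.
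\begin{itemize}
\item[(U1)] A positive braid knot has $\tau=g$ \cite{Li}.
\item[(U2)] If a knot has bridge number at most $k$, where $k\ge2$, then $\Upsilon(2/k)=-2\tau/k$. This is proved in the Appendix.
\item[(U3)] Suppose that a knot bounds a connected oriented surface of genus $g'$ in the blow-up $B^4\#\overline{\mathbb{CP}}{}^2$, representing $k+1$ times a generator. Then $\Upsilon(t)\ge\Upsilon_{T_{k+1,k+2}}(t)-g't$ for $0\le t\le1$ \cite[Theorem 1.1]{Ze}.
\item[(U4)] $\Upsilon_{T_{k+1,k+2}}(t)=-\frac{k(k+1)}2t+(k+1)t-2$ for $\frac2{k+1}\le t\le\frac4{k+1}$ \cite{OSS}.
\end{itemize}
We write $\Omega_k$ for the positive full twist on $k$ strands.

\begin{proof}[Proof of Claim \ref{claim:nontrivial}]
Let $\gamma$ be left-tight of weight $k\ge1$, and assume that its left tangle is trivial.

We replace the part of $D$ on the right of $\gamma$ as follows. Erase it, and list the $2k$ points of $\gamma\cap D$ from some starting point, as a word in $r$ and $l$. If an $l$ is followed by an $r$, extend these two loose ends through a new positive crossing on the right, and move the cut across it. This changes $lr$ into $rl$. After finitely many steps the word is $r^kl^k$. Now join the $k$ outgoing ends to the $k$ incoming ends through a box containing a positive $k$-braid $\alpha\Omega_k^s$.

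The result is a closed positive braid diagram of a link $K'$. The left tangle has no closed components, so we can choose $\alpha$ such that $K'$ is a knot for every $s\ge0$. The new right tangle of $\gamma$ is a product, and the circle around the box is parallel to $\Gamma$. Both tangles are trivial, so $K'$ has bridge number at most $k$.

Let $R$ be the ring of $\gamma$. Smooth all the crossings on the left of $\gamma$, except the $2k$ crossings where $R$ goes straight. Then $R$ becomes a component of the link. It runs beside $\gamma$, passing over and under the same strands, so it is parallel to $\Gamma$. Without $R$, the left side has no crossings. It consists of split trivial circles, which we discard, and $k$ arcs, each joining an $r$ point to an $l$ point. Removing outermost arcs one at a time shows that these arcs form a product.

Hence the remaining link $L$ is the closure of a $k$-braid $\alpha_0\Omega_k^s$ together with its axis $R$, where $\alpha_0$ does not depend on $s$. Take $s$ so large that $\alpha_0\Omega_k^s=\alpha_1\Omega_k$ with $\alpha_1$ positive. Then $L$ is the closure of the $(k+1)$-braid $\alpha_1\Omega_{k+1}$. Smoothing the crossings of $\alpha_1$ gives the torus link $T_{k+1,k+1}$.

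Each smoothing is a band move, and the discarded circles bound disks. For a closed positive braid, $\chi$ is the number of strands minus the number of crossings. So we have built a cobordism from $K'$ to $T_{k+1,k+1}$ of Euler characteristic $\chi(K')-\chi(T_{k+1,k+1})$.

The link $T_{k+1,k+1}$ bounds $k+1$ complex lines through the origin of $B^4$, and these become disjoint disks in the blow-up. Adding these disks to the cobordism, we get a surface as in (U3) with
\[ g'=g(K')-\frac{k(k+1)}{2}. \]
If $k=1$, then $K'$ is the unknot and $g'<0$, which is impossible. If $k\ge2$, then (U3) and (U4) give
\[ \Upsilon_{K'}(2/k)\ge-\frac{2g(K')}k+\frac2k, \]
which contradicts (U1) and (U2).
\end{proof}

\subsection{Proof of Theorem \ref{theorem:Conway}}

\begin{proof}[Proof of Theorem \ref{theorem:Conway}]
Substitute $r_j=v_j=1$ and $l_j=t$ in $B_{i_1}\cdots B_{i_N}$, and delete the rows and columns $0$ and $n$. The result is the reduced Burau matrix $B(t)$ of $\beta$. The matrix $B(0)$ is strictly upper triangular, so with our normalization
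\[ \frac{1-t^n}{1-t}\,\Delta_K(t)=\det(I-B(t))=\exp\Bigl(-\sum_{q\ge1}\frac{\tr B(t)^q}q\Bigr). \]
Let $D^q$ be the closed diagram of $\beta^q$. Then $\tr B(t)^q$ is obtained from $Z(D^q)$ by replacing each cut of weight $j$ with $t^j$.

Call a cut \emph{small} if its weight is at most $k$. Since $k<b(K)$, Lemma \ref{lemma:cuts}(iv) shows that no small cut of $D$ is thin on both sides. Since $k\le\ts(K)$, Theorem \ref{theorem:main} shows that no cut of weight less than $k$ is firm.

\medskip
\noindent\underline{\bf Case 1: $q=1$.}

By Lemma \ref{lemma:occur}(ii), a small cut that occurs in $Z(D)$ is firm and has weight $k$. Conversely, the class of a firm cut of weight $k$ contains no cut with a bigon. So its coefficient in $Z(D)$ is the number of left-tight cuts in the class, which is positive by Lemma \ref{lemma:cuts}(ii). Thus
\[ \tr B(t)\equiv et^k\pmod{t^{k+1}}, \]
where $e$ is the number of firm left-tight cuts of weight $k$. By Theorem \ref{theorem:main} and Lemma \ref{lemma:circle}, $e>0$ if and only if $k=\ts(K)$.

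\medskip
\noindent\underline{\bf Case 2: $q\ge2$.}

By Lemma \ref{lemma:cuts}(i) and the two observations above, two small cuts of $D$ that differ by a move or a bigon are thick on the same sides.

Let $\gamma$ be a small cut of $D^q$. Its projection to $D$ occupies $q$ gaps at each height, counted with multiplicity. We may assume that its horizontal steps occur at distinct heights. Listing the gaps in increasing order gives cuts $\eta_1\le\dots\le\eta_q$ of $D$, whose weights add up to the weight of $\gamma$.

Since $\gamma$ is connected, $\eta_j$ and $\eta_{j+1}$ are in the same gap at some height. Starting there, follow $\eta_{j+1}$ up to a height $s$, move horizontally left to $\eta_j$, and follow $\eta_j$ for the rest of the turn. Counting the $r$'s shows that this cut is small. As $s$ makes one turn, it changes from $\eta_j$ to $\eta_{j+1}$ by moves, and by insertions and deletions of bigons.

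Hence all the $\eta_j$ are thick on the same sides. One of them has weight less than $k$, so none is firm. Say they are all left-thin and right-thick. The right core of $\eta_q$ lifts to a core on the right of $\gamma$. A core on the left of $\gamma$ would project to a core on the left of $\eta_q$. So every small cut of $D^q$ is thick on exactly one side. By Lemma \ref{lemma:occur}(ii) none occurs in $Z(D^q)$, and $\tr B(t)^q\equiv0\pmod{t^{k+1}}$.

\medskip
Since $n\ge b(K)>k$, the two cases give $\Delta_K(t)\equiv(1-t)(1-et^k)\pmod{t^{k+1}}$. In the variable $w=t/(1-t)^2$ this reads
\[ \sum_jc_j(K)w^j\equiv(1-t)^{-m}-ew^k\pmod{w^{k+1}}. \]
By Lagrange inversion, the coefficient of $w^j$ in $(1-t)^{-m}$ is, for $j\geq1$,
\[ \frac mj\,[t^{j-1}](1-t)^{2j-m-1}=\frac mj\binom{m-j-1}{j-1}. \qedhere \]
\end{proof}

\section*{Appendix: $\Upsilon$ and the bridge number}

We deduce (U2) from a theorem of Juh\'asz, Miller and Zemke \cite{JMZ}: if a knot $K$ has bridge number at most $k$, then $U^{k-1}$ annihilates the torsion submodule of $\mathit{HFK}^-(K)$.

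\begin{lemma}
If a knot $K$ has bridge number at most $k$, where $k\ge2$, then $\Upsilon_K(t)=-\tau(K)t$ for $0\le t\le2/k$.
\end{lemma}

\begin{proof}
Take a reduced model of the knot Floer complex over $\mathbb F_2[U,V]$. It has a homogeneous basis $x_i,y_i,z$ such that, modulo $V$,
\[ \partial x_i\equiv U^{d_i}y_i,\qquad \partial y_i\equiv\partial z\equiv0,\qquad d_i\le k-1. \]
The $t$-modified complex of \cite{OSS} is obtained by putting $U=v^t$ and $V=v^{2-t}$, over the valuation ring of long power series in $v$. The number $\Upsilon_K(t)$ is the top grading of a homogeneous non-torsion class in its homology.

Let $0<t<2/k$, so that $d_it<2-t$. Then $\partial x_i=v^{d_it}y_i'$, where $y_i'$ is a cycle congruent to $y_i$ modulo the maximal ideal. So $x_i,y_i',z$ is a basis. The homology has rank one, so the image of $\partial$ lies in the span of the $y_i'$.

Since $\partial z$ is divisible by $v^{2-t}$, we can add to $z$ a combination of the $x_i$ to get a homogeneous cycle. This cycle generates the homology modulo torsion. Thus $\Upsilon_K(t)$ is the grading of $z$, which is an affine function of $t$. The lemma follows, because $\Upsilon_K$ is continuous and equals $-\tau(K)t$ for small $t$ \cite{OSS}.
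\end{proof}

\end{document}
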